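# Foliations of minimal degree and of degree one on cominuscule Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Kuster and Muniz proved that codimension-one foliations of degree zero on a cominuscule Grassmannian are pencils of hyperplane sections. We prove this scheme-theoretically for a class of Fano manifolds that includes every rational homogeneous variety of Picard number one. On cominuscule Grassmannians we extend it to higher codimension, in a sharp range, and we classify the foliations of minimal degree outside an explicit list of codimensions. We also classify the codimension-one foliations of degree one. They form exactly three irreducible components on Lagrangian Grassmannians and exactly two otherwise.

## 1. Introduction

Let $X$ be a complex projective manifold of dimension at least two whose Picard group is generated by a very ample bundle $\mathcal O(1)$. Put $V=H^0(\mathcal O(1))$. The scheme
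$$\mathrm{Fol}(X,p,d)\subset\mathbb PH^0(\Omega^p_X(d+p+1))$$
of foliations of codimension $p$ and degree $d$ consists of the forms without divisorial zeros that satisfy $\iota_u\omega\wedge\omega=\iota_u\omega\wedge d\omega=0$ for all local $(p-1)$-vector fields $u$. A subspace $W=\langle y_0,\dots,y_p\rangle\subset V$ gives a *linear projection* $X\dashrightarrow\mathbb P^p$ and a form
$$\omega_W=\sum_i(-1)^iy_i\,dy_0\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_p .$$

We exclude projective spaces from the *cominuscule Grassmannians*, which are then as follows.

| $X$ | $m$ | variety $C$ of lines through a point | targets $Y$ |
|---|---|---|---|
| $Q^n$, $n\ge3$ | $n$ | $Q^{n-2}$ | $X$ |
| $LG(n,2n)$, $n\ge2$ | 3 | $v_2(\mathbb P^{n-1})$ | $LG(a,2a)$, $2\le a\le n$ |
| $G(k,n)$, $2\le k\le n-2$ | 4 | $\mathbb P^{k-1}\times\mathbb P^{n-k-1}$ | $G(e,d+e)$, $2\le e\le k$, $2\le d\le n-k$ |
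| $OG(n,2n)$, $n\ge4$ | 6 | $G(2,n)$ | $OG(b,2b)$, $4\le b\le n$ |
| $E_6/P_1$ | 8 | $OG(5,10)$ | $Q^8$, $X$ |
| $E_7/P_7$ | 10 | $E_6/P_1$ | $Q^{10}$, $X$ |

For each target there are *standard projections* $\varphi:X\dashrightarrow Y$, defined in §4. The smallest target is always the quadric $Q^m$. Let $l(p)$ be the least $l$ with $H^0(\Omega^p_X(l))\ne0$. A foliation of codimension $p$ has *minimal degree* if its normal sheaf has degree $l(p)$.

### Previous results

*Degree zero, codimension one.* For cominuscule $X$, [BKM, Theorem A] gives $\mathrm{Fol}(X,1,0)=G(2,V)$ as sets. Among these $X$, equality as schemes was known for quadrics, $G(2,n)$, $G(3,6)$, $LG(3,6)$, $OG(5,10)$, $OG(6,12)$ and the two exceptional varieties [BFM]. Symplectic Grassmannians of lines are also treated in [BFM], adjoint varieties (as sets) in [Ku], and complete intersections in [ACM].

*Higher codimension.* Araujo and Druel showed that degree-zero foliations of codimension at most $n-2$ on $Q^n$ are linear projections [AD2, Proposition 3.18]. On the other varieties, [BKM, Theorem D and §5] constructs examples of minimal degree for special $p$. It asks whether they fill irreducible components and whether there are others.

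*Degree one, codimension one.* There are three components on $Q^3$ [LPT1] and two on $Q^n$ for $n\ge4$ [FKLM]. By [BKM, Theorem B], on non-Lagrangian $X$ such a foliation has a first integral $f^2/g$ or is pulled back from some surface. The authors expect the map to the surface to be a linear projection. On $LG(n,2n)$ they find at least three components [BKM, Theorem C].

### New results

**Theorem 1.** *Suppose that the lines of $X$ through a general point form a nonempty irreducible variety. Then $W\mapsto[\omega_W]$ is an isomorphism of schemes $G(2,V)\to\mathrm{Fol}(X,1,0)$.*

The hypothesis holds for every rational homogeneous variety of Picard number one [LM, §4]. In particular, the theorem rules out the non-reduced structure for $OG(2,n)$ that [BKM, Remark 4.2] infers from [BFM]. Our statement concerns the projective scheme. We do not claim that the integrability quadrics generate its saturated ideal.

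In the remaining theorems, $X=G/P$ is a cominuscule Grassmannian and $0<p<\dim X$.

**Theorem 2.**

(a) *For $p\le m-2$, the map $W\mapsto[\omega_W]$ is an isomorphism of schemes $G(p+1,V)\to\mathrm{Fol}(X,p,0)$.*

(b) *The foliations in $\mathrm{Fol}(X,m-1,0)$ are exactly the linear projections to $\mathbb P^{m-1}$ and the pull-backs, under standard projections to $Q^m$, of foliations generated by a global vector field.*

A general vector field on $Q^m$ has non-algebraic orbits, so the range in (a) is sharp for every $X$.

**Theorem 3.**

(a) *Foliations of minimal degree exist in every codimension $p$.*

(b) *For a standard projection with $Y\ne X$, the $G$-orbit of the foliation by its fibres is a reduced connected component of the scheme of foliations.*

(c) *Suppose that $p\ge2$ and $l(p-1)=l(p)$. Exclude $p=12$ on $E_6/P_1$ and $p=15,18,20,21$ on $E_7/P_7$. Then the minimal-degree foliations of codimension $p$ are exactly the pull-backs $\varphi^*\mathcal G_{\mathfrak h}$. Here $\varphi:X\dashrightarrow Y$ is a standard projection whose target has Fano index $l(p)$, and $\mathcal G_{\mathfrak h}$ is generated by an arbitrary Lie subalgebra $\mathfrak h\subset H^0(TY)$ of dimension $\dim Y-p$.*

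The examples of [BKM] are either standard projections or linear projections with $p\le3$. So they are covered by Theorem 3(b) or by Theorem 2.

**Theorem 4.** *The irreducible components of $\mathrm{Fol}(X,1,1)$ are exactly the following families:*

- *$\mathcal R$: foliations with a first integral $f^2/g$, where $f\in V$ and $g\in H^0(\mathcal O(2))$;*
- *$\mathcal L$: pull-backs of degree-one foliations on $\mathbb P^2$ under linear projections;*
- *$\mathcal E$, only for $X=LG(n,2n)$: pull-backs, under standard projections to $Q^3$, of the members of the third component of $\mathrm{Fol}(Q^3,1,1)$.*

We do not classify minimal-degree foliations in the five excluded cases, nor when $p>m$ and $l(p)>l(p-1)$. This leaves $n-4$ values of $p$ on $G(k,n)$, $n-2$ on $LG(n,2n)$, and $2n-8$ on $OG(n,2n)$.

Our use of lines is inspired by the Hwang–Mok theory of minimal rational tangents and by [LPT2]. The idea of examining closed orbits comes from [BKM, §5]. Step 3 of Proposition 5.1 is in the spirit of the stability theorems of [CuP, Ve].

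## 2. Conventions

An open set is *big* if its complement has codimension at least two. On a smooth variety, removing a closed set of codimension at least $j+2$ does not change $H^j$ of a vector bundle. We regard twisted forms as homogeneous forms on the punctured cone $\hat X\subset V^*$ that are killed by the Euler field $\mathbf e$.

**First-order deformations.** Let $\mathcal F$ be regular on a big open set, with tangent bundle $T_{\mathcal F}$ and normal bundle $N$ there. A first-order deformation of $[\omega]$ among decomposable forms is determined by a homomorphism $\theta:T_{\mathcal F}\to N$ on that set. It is tangent to $\mathrm{Fol}$ exactly when
$$\theta[v,w]=\nabla_v\theta(w)-\nabla_w\theta(v),\tag{1}$$
where $\nabla_vz=[v,z]\bmod T_{\mathcal F}$ is the Bott connection. The flow of a vector field $z$ induces $\theta=\pm\nabla z$. By the Poincaré lemma along leaves, every solution of (1) is locally of this form. Hence Frobenius' theorem holds with coefficients in $\mathbb C[\varepsilon]/(\varepsilon^2)$.

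**Positivity.** Call a torsion-free sheaf *positive* if all its nonzero torsion-free quotients have positive degree. Let $K$ be the largest positive subsheaf of $T_{\mathcal F}$. It is a term of the Harder–Narasimhan filtration, and $c_1(K)\ge c_1(T_{\mathcal F})$. Comparing slopes gives $\mathrm{Hom}(\Lambda^2K,T_{\mathcal F}/K)=0$, so $K$ is a foliation (compare [AD1, §7]).

**Lemma 2.1.** *On any embedded projective manifold, suppose that $\omega_W$ is nonzero and has no divisorial zeros. If $f\in H^0(\mathcal O(j))$ and $df\wedge dy_0\wedge\dots\wedge dy_p=0$, then $f\in S^jW$.*

*Proof.* Over a big open set, $df=\sum f_i\,dy_i$. By Hartogs' theorem, $f_i\in H^0(\mathcal O(j-1))$. Locally $f$ is a function of the $y_i$ with partial derivatives $f_i$, so each $f_i$ satisfies the same hypothesis. Conclude by induction on $j$ and Euler's formula. ∎

## 3. A criterion for linear projections

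In this section $X$ is as in Theorem 1. It is Fano, hence rationally connected and simply connected. All lines through a general point are free, and a general deformation of a free rational curve avoids any given set of codimension two [Ko, II.3].

For general $x$, let $\hat C_x\subset T_xX$ be the cone of directions of lines, and let $R=\bigoplus R_j$ be its coordinate ring. Call a subspace $\Pi\subset T_x^*X$ *admissible* if

- a basis of $\Pi$ is algebraically independent in $R$, and
- every element of $R_2$ that is algebraic over $\mathbb C[\Pi]$ lies in $S^2\Pi$.

**Proposition 3.1.** *Let $A=\mathbb C$ or $\mathbb C[\varepsilon]/(\varepsilon^2)$. Let $\omega$ be an $A$-point of $\mathrm{Fol}(X,p,0)$, and let $\mathcal F$ be its reduction modulo $\varepsilon$. If the conormal space of $\mathcal F$ at a general point is admissible, then $\omega=\iota_{\mathbf e}(dy_0\wedge\dots\wedge dy_p)$ for some $y_i\in V\otimes A$.*

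*Proof.* Functions, forms and the conormal bundle $N^*$ of $\omega$ have coefficients in $A$. Nonvanishing conditions refer to reductions modulo $\varepsilon$. Put $\Theta=d\omega$, so that $\iota_{\mathbf e}\Theta=(p+1)\omega$.

Near a regular point we can write $\omega=s_0^{p+1}dz_1\wedge\dots\wedge dz_p$, with $z_i$ homogeneous of degree zero and $s_0$ a unit of degree one. Setting $s_i=s_0z_i$ gives $\Theta=(p+1)\,ds_0\wedge\dots\wedge ds_p$. Call a local homogeneous function $s$ of degree one *basic* if $ds\wedge\Theta=0$, that is, if $s$ is a function of $s_0,\dots,s_p$. The differentials of basic functions generate a locally free $\mathcal O_X\otimes A$-module $J$ of rank $p+1$ on the regular locus. Its sections are $1$-forms of degree one on $\hat X$.

*Step 1: $\Theta$ is constant along lines.* For a line $\ell\subset X$ with punctured cone $\hat\ell$, put
$$T_\ell=\bigcap_{y\in\hat\ell}T_y\hat X\subset V^*.$$
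For fixed $w_0,\dots,w_p\in T_\ell$, the function $y\mapsto\Theta_y(w_0,\dots,w_p)$ is regular and homogeneous of degree zero on $\hat\ell$. It is therefore constant. Thus $\Theta_y|_{T_\ell}$ does not depend on $y$.

Call $\ell$ *good* if it is free, avoids $\mathrm{Sing}\,\mathcal F$, and satisfies $\Theta|_{T_\ell}\neq0$. Suppose $\ell$ is free and passes through a regular point $x=[\hat x]$ in the direction $v$. Then $T_\ell/\mathbb C\hat x=T_v\hat C_x$, so the last condition says that $\hat C_x\to N_x$ is a submersion at $v$. By admissibility, a general line is good.

The union $X^g$ of the good lines is open, because the evaluation map is smooth along free lines. It is big, because every divisor meets every line.

*Step 2: second derivatives are transverse.* Let $x$ be general and let $s$ be basic near $x$. For a line through $x$ spanned by $\hat x$ and $v$, put
$$q_s(v)=\frac{d^2}{dt^2}\Big|_{t=0}s(\hat x+tv).$$
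This is the restriction of the Hessian of a homogeneous local extension of $s$ to $V^*$. That Hessian kills $\hat x$, so $q_s\in R_2\otimes A$.

Restrict the identity $(ds\wedge\Theta)_{\hat x+tv}=0$ to $T_\ell$ and differentiate at $t=0$. By Step 1 we get $(dq_s)_v\wedge\Theta_{\hat x}=0$ on $T_\ell$. Contracting with $\hat x$ gives
$$dq_s\wedge d\lambda_1\wedge\dots\wedge d\lambda_p=0\quad\text{on }\hat C_x,$$
where $\lambda_1,\dots,\lambda_p$ is a basis of $N_x^*$. By admissibility, $q_s$ is congruent modulo $\varepsilon$ to a quadratic form in the $\lambda_i$. Subtract this form and apply admissibility to the coefficient of $\varepsilon$. We obtain a unique $H_s(x)\in S^2N_x^*$ with $q_s(v)=H_s(v,v)$.

The tensor $H_s$ extends holomorphically near every $x_0\in X^g$. Indeed, the directions of good lines through $x_0$ fill an open subset of $\mathbb P(N_{x_0})$. Choose $p(p+1)/2$ of these lines so that evaluation on them identifies $S^2N^*_{x_0}$ with $A^{p(p+1)/2}$. Being free, these lines move holomorphically with $x$. So $H_s$ is the solution of an invertible holomorphic linear system.

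*Step 3: a connection on $J$.* Define $D(ds_i)=H_{s_i}$. If $s=h(s_0,\dots,s_p)$ is basic, the chain rule gives
$$H_s=\sum h_iH_{s_i}+\sum h_{ij}\,ds_i\otimes ds_j .$$
This is the Leibniz rule for $D(ds)$. Hence $D$ does not depend on the chart, and it is an $A$-linear holomorphic connection on $J|_{X^g}$.

Through a general point there is a very free rational curve contained in $X^g$. The pull-back of $J$ to it carries a connection, so it is trivial. The pull-back of $\Omega^2_X$ is a sum of negative line bundles. Hence the curvature, a section of $\Omega^2_X\otimes\mathrm{End}\,J$, vanishes. Since $X^g$ is simply connected, $J$ has a flat frame $\sigma_0,\dots,\sigma_p$ over $\mathcal O\otimes A$.

The tensors $H_s$ are symmetric, so the skew part of $D\sigma$ is $d\sigma$. Thus each $\sigma_i$ is closed, and $\sigma_i=dy_i$ with $y_i=\sigma_i(\mathbf e)$. By Hartogs' theorem, $y_i\in V\otimes A$. Finally, $\Theta$ is the product of $dy_0\wedge\dots\wedge dy_p$ and a unit on $X^g$, and such a unit is constant. ∎

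**Corollary 3.2.** *Suppose that every $\omega_W$ with $W\in G(p+1,V)$ is nonzero without divisorial zeros, and that Proposition 3.1 applies to every foliation in $\mathrm{Fol}(X,p,0)$. Then $G(p+1,V)\to\mathrm{Fol}(X,p,0)$ is an isomorphism.*

*Proof.* The map is injective by Lemma 2.1 with $j=1$. By Proposition 3.1 it is surjective on points and on Zariski tangent spaces. These tangent spaces therefore have dimension at most $\dim G(p+1,V)=\dim\mathrm{Fol}(X,p,0)$, so the target is smooth. A bijective morphism of smooth complex varieties is an isomorphism. ∎

**Proof of Theorem 1.** The base locus of a pencil $W$ has codimension two, so a general line avoids it. The form $\omega_W$ vanishes nowhere on that line, and hence has no divisorial zeros.

Let $\mathcal F\in\mathrm{Fol}(X,1,0)$. A general line $\ell$ avoids $\mathrm{Sing}\,\mathcal F$. It is not tangent to $\mathcal F$, since the Bott connection would then force $\deg N|_\ell=0$. So a generator $\lambda$ of $N_x^*$ is nonzero on $\hat C_x$. If $q\in R_2$ is algebraic over $\mathbb C[\lambda]$, then $q/\lambda^2$ is constant on the irreducible cone $\hat C_x$. Thus $N_x^*$ is admissible, and Corollary 3.2 applies. ∎

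## 4. Standard projections

From now on $X$ is cominuscule, attached to a simple root $\alpha$ of $\mathfrak g=H^0(TX)$. Fix a Borel subgroup $B$ with a maximal torus, and let $o$ be the torus-fixed point of the open $B$-orbit. Let $\Phi$ be the poset of roots whose $\alpha$-coefficient is one. The big cell $Bo$ is identified with the abelian Lie algebra $\mathfrak n=\bigoplus_{\gamma\in\Phi}\mathfrak g_\gamma$, with coordinates $x_\gamma$. On it we trivialize $\mathcal O(1)$ by the $B$-eigensection.

For a lower order ideal $\mu\subset\Phi$, put
$$\omega_\mu=\bigwedge_{\gamma\in\mu}dx_\gamma,\qquad l(\mu)=\sum_{\gamma\in\mu}\langle\gamma,\alpha^\vee\rangle .$$
Here $\langle\gamma,\alpha^\vee\rangle$ equals $2$ for $\gamma=\alpha$, and $0$ or $1$ otherwise. Kostant's decomposition of $\Lambda^p\mathfrak n^*$ [Kos] and the Borel–Weil theorem give the following.

> Up to scalars, the $B$-eigenvectors of $H^0(\Omega_X^p(l))$ are the forms $\omega_\mu$ with $|\mu|=p$ and $l(\mu)\le l$.

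Hence $l(p)=\min_{|\mu|=p}l(\mu)$, which is nondecreasing in $p$. The values computed in [BKM, §3] give
$$l(p)=p+1\ \ (p<m),\qquad l(m)=m,\qquad l(p)>m\ \ (p>m).\tag{2}$$
A nonzero form of twist $l(p)$ has no divisorial zeros. Each $\omega_\mu$ is decomposable and integrable. **This proves Theorem 3(a).**

Let $\Delta$ be a connected Dynkin subdiagram containing $\alpha$, and let $P_\Delta=U_\Delta L_\Delta\supset B$ be the corresponding parabolic subgroup, with its Levi decomposition. Put $Y=L_\Delta o$ and $X_\Delta=P_\Delta o$. We assume that $Y$ is not a projective space. This gives exactly the targets in the table, and $\Delta$ then contains all neighbours of $\alpha$.

The map
$$\varphi:X_\Delta\to Y,\qquad \varphi(uy)=y\quad(u\in U_\Delta,\ y\in Y),$$
is a smooth $P_\Delta$-equivariant retraction with connected fibres. The *standard projections* are the maps $\varphi\circ g$ with $g\in G$.

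On big cells, $\varphi$ is the projection onto the coordinates indexed by the set $\Phi_Y$ of roots in $\Phi$ supported on $\Delta$. The complement of $X_\Delta$ is the union of the cells $Bwo$ whose minimal representative $w$ is not in the Weyl group of $\Delta$. The codimension of such a cell is the length of $w$, which is at least three. Since $\varphi$ is a retraction, $\varphi^*\mathcal O(1)=\mathcal O(1)$. Put $V_Y=\varphi^*H^0(\mathcal O_Y(1))\subset V$ and $\mathfrak g_Y=H^0(TY)\subset\mathfrak g$.

**Lemma 4.1.** *The map $\mathfrak g\to H^0(X_\Delta,\varphi^*TY)$ is surjective.*

*Proof.* We may assume $Y\ne X$.

*Classical types.* It suffices to show that $H^1(X_\Delta,K)=0$, where $K=\ker d\varphi$. Let $\mathcal U$ and $\mathcal Q$ be the tautological bundles.

For $G(k,n)$ there are fixed spaces $F$ of vectors and $F'$ of covectors such that $X_\Delta$ is the locus where $F\to\mathcal Q$ and $F'\to\mathcal U^*$ are injective. The map $d\varphi$ is the projection $\mathcal U^*\otimes\mathcal Q\to(\mathcal U^*/F')\otimes(\mathcal Q/F)$.

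For $LG$ and $OG$ there is a fixed isotropic space $F$ such that $X_\Delta$ is the locus where $F\to\mathcal U^*$ is injective. The map $d\varphi$ is $S^2\mathcal U^*\to S^2(\mathcal U^*/F)$, respectively $\Lambda^2\mathcal U^*\to\Lambda^2(\mathcal U^*/F)$.

In the three cases, $K$ is therefore the cokernel of
$$F\otimes F'\to(F\otimes\mathcal U^*)\oplus(\mathcal Q\otimes F'),\qquad\Lambda^2F\to F\otimes\mathcal U^*,\qquad S^2F\to F\otimes\mathcal U^* .$$
Each of these maps is defined on $X$. It is fibrewise injective on an open set $X'\supset X_\Delta$ whose complement has codimension at least four:

- For $G(k,n)$, injectivity can fail only on the intersection of the two irreducible components of $X\setminus X_\Delta$.
- For $LG$, it can fail only where $F\to\mathcal U^*$ has a kernel of dimension at least two. This is a proper closed subset of the irreducible set $X\setminus X_\Delta$.
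- For $OG$, the set $X\setminus X_\Delta$ itself has codimension $b\ge4$.

Now $H^1(X,\mathcal U^*)=H^1(X,\mathcal Q)=H^2(X,\mathcal O)=0$, and the same holds on $X'$. So the cokernel is a vector bundle on $X'$ with vanishing $H^1$. Restricting to $X_\Delta$ does not change $H^1$.

*Exceptional types.* Here $Y=Q^m$. Choose a basis $y_i$ of $V_Y$ in which the equation of $Y$ is $q=\sum y_i^2$. Let $I\subset S^2V$ be the space of quadrics defining $X$. It is irreducible, of dimension $27$ or $133$, with highest weight vector $q$.

Since $H^1(X_\Delta,\mathcal O)=0$, the Euler sequence represents a section of $\varphi^*TY$ by elements $h_i\in V$ with $\sum y_ih_i\in I$. We claim that
$$I\cap(V_Y\cdot V)=\mathfrak g\cdot q .$$
Granting this, we may subtract an element of $\mathfrak g$ and assume that $\sum y_ih_i=0$ in $S^2V$. Then $h_i=\sum a_{ij}y_j$ with $(a_{ij})$ skew, so the section comes from $\mathfrak{so}_{m+2}=\mathfrak g_Y$.

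Both sides of the claim are $L_\Delta$-modules, and the left side contains the right.

For $E_6$, the module $I$ has irreducible summands of dimensions $1,16,10$, and $\mathfrak g\cdot q$ is the sum of the first two. The left side is not all of $I$, because $X$ does not contain $\mathbb P(V_Y^\perp)=\mathbb P^{16}$.

For $E_7$, identify $I$ with $\mathfrak g\subset\mathfrak{sp}(V)=S^2V$, and $q$ with a highest root vector. The highest coroot gives a grading $V=V_{-1}\oplus V_0\oplus V_1$ with $V_1=V_Y$, and
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak{so}_{12}\oplus[\mathfrak g,q].$$
This $L_\Delta$-module is multiplicity-free, and its first three summands are irreducible. Elements of $V_1\cdot V$ map $V_0\oplus V_1$ into $V_1$. None of those three summands does: $\mathfrak g_{-2}$ and $\mathfrak g_{-1}$ act nontrivially on $V_1$, and $\mathfrak{so}_{12}$ acts nontrivially on $V_0$. This proves the claim. ∎

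## 5. Proof of Theorem 3(b) and (c)

Let $i$ be the index of $Y$. For a subspace $\mathfrak h\subset\mathfrak g_Y$, let $\omega_{\mathfrak h}$ be the contraction of a generator of $H^0(K_Y(i))$ with a basis of $\mathfrak h$.

**Proposition 5.1.** *Let $\mu\subset\Phi_Y$ be an ideal with $p$ elements such that*

$(\dagger)$ *every $\gamma\in\Phi_Y\setminus\mu$ is orthogonal to $\alpha$ and to the neighbours of $\alpha$.*

*Then $l(\mu)=i$. Every integrable point of $\mathbb PH^0(\Omega^p_X(i))$ near $[\omega_\mu]$ is $G$-conjugate to $[\varphi^*\omega_{\mathfrak h}]$ for a Lie subalgebra $\mathfrak h\subset\mathfrak g_Y$ of dimension $r=\dim Y-p$. If $r=0$, the scheme of foliations and the $G$-orbit have the same tangent space at $[\omega_\mu]$.*

*Proof.* Put $\mathfrak a=\bigoplus_{\gamma\in\Phi_Y\setminus\mu}\mathfrak g_\gamma$, so that $\omega_\mu=\varphi^*\omega_{\mathfrak a}$ up to a scalar.

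*Step 1: the normal bundle.* The Schubert cells of $Y$ of codimension at most two are those of $w=1$, $s_\alpha$ and $s_\beta s_\alpha$, with $\beta$ a neighbour of $\alpha$. By $(\dagger)$ these elements normalize $\mathfrak a$, and so does $B\cap L_\Delta$. Since $\mathfrak a\to T_oY$ is injective, the map $\mathfrak a\otimes\mathcal O\to TY$ is fibrewise injective on an open set $Y^*$ whose complement has codimension at least three. The complement of $X^*=\varphi^{-1}(Y^*)$ also has codimension at least three. In particular $\varphi^*\omega_{\mathfrak a}$ has no divisorial zeros, so $l(\mu)=i$.

Let $\mathcal F$ be the foliation of $\omega_\mu$. On $X^*$ we have an exact sequence
$$0\to\mathfrak a\otimes\mathcal O\to\varphi^*TY\to N\to0 .$$
Since $H^1(X^*,\mathcal O)=0$, Lemma 4.1 shows that $\mathfrak g\to H^0(X^*,N)$ is surjective.

*Step 2: reduction to $Y$.* Let $\xi$ be the element of the Cartan subalgebra on which the simple roots in $\Delta$ vanish and the other simple roots equal $1$. On the big cell it is the vector field $\pm\sum\gamma(\xi)x_\gamma\partial/\partial x_\gamma$, where $\gamma(\xi)=0$ on $\Phi_Y$ and $\gamma(\xi)>0$ elsewhere. So $\xi$ is tangent to $\mathcal F$, and the $\mathbb C^*$-action it generates fixes $[\omega_\mu]$.

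Let $\theta$ be a tangent vector to $\mathrm{Fol}$ at $[\omega_\mu]$ of weight $c\ne0$. By (1),
$$c\,\theta(w)=\nabla_\xi\theta(w)-\theta[\xi,w]=\nabla_w\theta(\xi).$$
By Step 1, $\theta(\xi)$ comes from $\mathfrak g$. So $\theta$ is tangent to the $G$-orbit.

Choose a $\mathbb C^*$-stable linear subspace $\Sigma$ through $[\omega_\mu]$ whose tangent space is complementary to that of the orbit. By the above, $\mathbb C^*$ acts trivially on the Zariski tangent space of $\Sigma\cap\mathrm{Fol}$. By complete reducibility it acts trivially on the local ring, so it fixes $\Sigma\cap\mathrm{Fol}$ near $[\omega_\mu]$. The action map from $G\times\Sigma$ to the ambient projective space is a submersion at $(1,[\omega_\mu])$. Hence every nearby integrable form is conjugate to a nearby one with the same $\xi$-weight as $\omega_\mu$.

A form of that weight involves only $x_\gamma$ and $dx_\gamma$ with $\gamma\in\Phi_Y$. It is thus the pull-back of its restriction to $Y$. If $r=0$, then $H^0(\Omega_Y^p(i))=\mathbb C$, so there are no nonzero tangent vectors of weight zero. This proves the last assertion.

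*Step 3: deformations on $Y$.* Let $Z\subset\mathbb PH^0(\Omega^p_Y(i))$ be the scheme of decomposable forms. Since $H^1(Y^*,\mathcal O)=0$, its tangent space at $[\omega_{\mathfrak a}]$ embeds in
$$\mathrm{Hom}\big(\mathfrak a,H^0(Y^*,TY/\mathfrak a\otimes\mathcal O)\big)=\mathrm{Hom}(\mathfrak a,\mathfrak g_Y/\mathfrak a).$$
For $\mathfrak h\in G(r,\mathfrak g_Y)$ near $\mathfrak a$, the form $\omega_{\mathfrak h}$ has no divisorial zeros. Its kernel is then $\mathfrak h\otimes\mathcal O_Y$, whose space of sections is $\mathfrak h$. So $\mathfrak h\mapsto[\omega_{\mathfrak h}]$ is injective near $\mathfrak a$. Comparing dimensions, $Z$ is smooth at $[\omega_{\mathfrak a}]$ and the map is onto a neighbourhood. Finally, $\mathfrak h\otimes\mathcal O_Y$ is involutive exactly when $\mathfrak h$ is a subalgebra. ∎

**Proof of Theorem 3(b).** Take $\mu=\Phi_Y$. By the tangent space statement, the orbit of $[\omega_\mu]$ is an open subscheme of $\mathrm{Fol}$. It is closed because $[\omega_\mu]$ is fixed by $B$. ∎

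**Proof of Theorem 3(c).** Let $[\omega]$ be a foliation of minimal degree. By Borel's fixed point theorem, its orbit closure contains some $[\omega_\mu]$ with $l(\mu)=l(p)$. By Proposition 5.1, it suffices to find $Y$ such that $\mu\subset\Phi_Y$ and $(\dagger)$ holds.

Every maximal element $\gamma$ of $\mu$ is orthogonal to $\alpha$, since otherwise $l(p-1)\le l(\mu\setminus\{\gamma\})<l(p)$. In the classical types, write the elements of $\Phi$ as boxes $(s,t)$, ordered componentwise.

- **$G(k,n)$.** The box $(s,t)$ is the root $\epsilon_s-\epsilon'_t$, and $\alpha=(1,1)$. Suppose the first row and first column of $\mu$ end at $(1,d)$ and $(e,1)$. These boxes are not maximal, so $(2,d),(e,2)\in\mu$. Take $Y=G(e,d+e)$. The boxes of $\Phi_Y\setminus\mu$ have $s,t\ge3$, while $\alpha$ and its neighbours involve only the indices $1,2$.
- **$LG$.** The boxes are $\epsilon_s+\epsilon_t$ with $s\le t$, and $\alpha=2\epsilon_1$ has neighbour $\epsilon_2-\epsilon_1$. If the first row ends at $(1,a)$, then $(2,a)\in\mu$. Take $Y=LG(a,2a)$. The remaining boxes have $s,t\ge3$.
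- **$OG$.** The boxes are $\epsilon_s+\epsilon_t$ with $s<t$, and $\alpha=\epsilon_1+\epsilon_2$ has neighbour $\epsilon_3-\epsilon_2$. If the first row ends at $(1,b)$, then $(2,b)\in\mu$, and then $(3,b)\in\mu$. Take $Y=OG(b,2b)$. The remaining boxes have $s,t\ge4$.

For quadrics the hypothesis never holds. For the exceptional varieties, [BKM, Tables 2 and 3] leave the following cases.

If $p=m$, only one ideal of size $m$ has $l(\mu)=m$. It must be $\Phi_Y$ for $Y=Q^m$.

Otherwise $p\ge14$ on $E_6/P_1$, or $p\ge23$ on $E_7/P_7$, and we take $Y=X$. In terms of fundamental weights in Bourbaki's numbering, $\Phi\setminus\mu$ is contained in
$$\{\varpi_2,\ \varpi_4-\varpi_2\},\quad\text{respectively}\quad\{\varpi_1,\ \varpi_3-\varpi_1,\ \varpi_4-\varpi_3,\ \varpi_2+\varpi_5-\varpi_4\}.$$
These roots are orthogonal to $\alpha_1,\alpha_3$, respectively to $\alpha_7,\alpha_6$. So $(\dagger)$ holds in all cases.

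Conversely, let $Y$ have index $l(p)$, and let $\mathfrak h$ be a subalgebra of dimension $\dim Y-p$. Choose a maximal subspace $\mathfrak h'\subset\mathfrak h$ with $\omega_{\mathfrak h'}\ne0$. Since $l$ is nondecreasing, $\varphi^*\omega_{\mathfrak h'}$ has no divisorial zeros, and hence neither does $\omega_{\mathfrak h'}$. Every element of $\mathfrak h$ is then a combination of a basis of $\mathfrak h'$ with coefficients regular on a big open set. These coefficients are constant, so $\mathfrak h'=\mathfrak h$. Thus $\varphi^*\omega_{\mathfrak h}$ is a foliation of minimal degree and codimension $p$. ∎

## 6. Proof of Theorem 2

Let $L$ be the Levi factor of the stabilizer of $o$. The variety $C\subset\mathbb P(\mathfrak n)$ is the $L$-orbit of $[e_\alpha]$. Its homogeneous coordinate ring $R$ has $R_1=\mathfrak n^*$.

**Lemma 6.1.** *A subspace $\Pi\subset R_1$ of dimension $p$ has transcendence degree at least $l(p)-1$.*

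*Proof.* The transcendence degree is the generic rank of $\hat C\to\Pi^*$, which is lower semicontinuous in $\Pi$. By Borel's theorem we may assume that $\Pi=\langle x_\gamma:\gamma\in\mu\rangle$ for an ideal $\mu$. The tangent space of $\hat C$ at $e_\alpha$ is the sum of the $\mathfrak g_\gamma$ with $\langle\gamma,\alpha^\vee\rangle>0$. So the rank at $e_\alpha$ is $l(\mu)-1$. ∎

By (2), any $m-1$ linearly independent elements of $R_1$ are algebraically independent. Call an $m$-dimensional subspace of $R_1$ *quadratic* if it satisfies a nonzero quadratic relation in $R$. This is a closed condition. The relation is nondegenerate, since otherwise it would involve only $m-1$ variables. It is unique up to a scalar, since every pencil of quadrics has a degenerate member.

**Lemma 6.2.** *Let $\Pi=\langle\lambda_1,\dots,\lambda_p\rangle\subset R_1$ have dimension $p<m$. Then $\Pi$ is admissible, or else $p=m-1$ and $\Pi$ lies in a quadratic subspace.*

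*Proof.* The case $p=1$ was treated in the proof of Theorem 1. Let $p\ge2$, and let $f\in R_2$ be algebraic over $\mathbb C[\Pi]$. If $d\lambda_1\wedge\dots\wedge d\lambda_p$ has no divisorial zeros on $\hat C$, the proof of Lemma 2.1 shows that $f\in S^2\Pi$. Assume therefore that it has a divisorial zero.

*Case $m\ge5$.* Here $C$ is a cominuscule Grassmannian with $m(C)=m-2$. The nonzero form $\omega_\Pi\in H^0(\Omega_C^{p-1}(p))$ has a divisorial zero. By (2) applied to $C$, we get $p=m-1$, and the foliation defined by $\omega_\Pi$ has minimal degree.

If $X$ is a quadric, then $R_1$ is quadratic. Otherwise, Theorem 3(c) for $C$ shows that this foliation is given by a standard projection $\psi:C\dashrightarrow Q^{m-2}$. The ratios $\lambda_i/\lambda_j$ are constant on the fibres of $\psi$. So, up to a fixed divisor, $\Pi$ is the pull-back of a linear system of positive degree on $Q^{m-2}$. Comparing degrees gives $\Pi\subset\psi^*H^0(\mathcal O(1))$, which is quadratic.

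*Case $m=3$.* Here $\lambda_1,\lambda_2$ are quadratic forms in $n$ variables, $f$ is a quartic, and $f/\lambda_1^2$ is algebraic over $\mathbb C(\lambda_1/\lambda_2)$.

Suppose first that $\lambda_1,\lambda_2$ are coprime. By Lüroth's theorem, the algebraic closure of $\mathbb C(\lambda_1/\lambda_2)$ in $\mathbb C(\mathbb P^{n-1})$ is $\mathbb C(a/b)$, for coprime forms $a,b$ of the same degree. The $\lambda_i$ are binary forms in $a,b$. If $a,b$ are linear, then $\Pi$ lies in the quadratic space $S^2\langle a,b\rangle$. Otherwise $\langle a,b\rangle=\Pi$. Then $f$ is a rational function of $\lambda_1,\lambda_2$, and by coprimality it is a polynomial in them.

Suppose next that $\lambda_i=ca_i$, with $c,a_1,a_2$ linear. If $c\in\langle a_1,a_2\rangle$, then $\Pi\subset S^2\langle a_1,a_2\rangle$. Otherwise $f=c^2h(a_1,a_2)$ for a rational function $h$, which must be a quadratic form. So $f\in S^2\Pi$.

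*Case $m=4$.* Here the $\lambda_i(u,v)$ are bilinear forms, $p\le3$, and $f$ has bidegree $(2,2)$. The critical locus of $\hat C\to\Pi^*$ is the union, over $[\lambda]\in\mathbb P(\Pi)$, of the sets
$$\{\lambda(u,\cdot)=0,\ \lambda(\cdot,v)=0\}.$$
Each of these has codimension at least $2\operatorname{rk}\lambda$ in $C$. So $\mathbb P(\Pi)$ contains a curve of forms of rank one. The rank-one locus is cut out by quadrics, so we may take this curve to be a line or a smooth conic.

If there is no such line, the conic has bidegree $(1,1)$. Then $\Pi$ lies in a $2\times2$ block $\langle u_1,u_2\rangle\otimes\langle v_1,v_2\rangle$, which is quadratic. Otherwise we may assume that $\lambda_1=u_1v_1$ and $\lambda_2=u_1v_2$.

Suppose that $p=2$, or that $\lambda_3$ involves some $v_j$ with $j\ge3$. For general $u$, the linear map $v\mapsto(\lambda_i(u,v))_i$ is surjective, and $f$ is constant on its fibres. So $f=h_u(\lambda_1,\dots,\lambda_p)$ for a quadratic form $h_u$. The functions $u_j,\lambda_i$ are algebraically independent and $f$ is algebraic over $\mathbb C[\Pi]$, so $h_u$ does not depend on $u$.

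In the remaining case, either $\Pi$ lies in a $2\times2$ block, or we may take $\lambda_3=u_2v_1+u_3v_2$. Then $f$ involves only $u_1,u_2,u_3,v_1,v_2$, and it is killed by $v_2\partial_{u_2}-v_1\partial_{u_3}$. The kernel of this derivation is $\mathbb C[u_1,v_1,v_2,\lambda_3]$, whose part of bidegree $(2,2)$ is $S^2\Pi$. ∎

**Proof of Theorem 2.** We first show by induction on $p<m$ that $\omega_W\ne0$ for all $W\in G(p+1,V)$. By (2), these forms then have no divisorial zeros. The case $p=1$ is clear. If $\omega_W=0$, the forms $\omega_{W'}$ of the hyperplanes $W'\subset W$ all define the same foliation, so they are proportional. Hence the linear map $\Lambda^pW\to H^0(\Omega_X^{p-1}(p))$ has a kernel. Every element of $\Lambda^pW$ is decomposable, so this contradicts the induction hypothesis.

Part (a) now follows from Lemma 6.2 and Corollary 3.2.

In (b), the listed foliations are given by nonzero forms of twist $m=l(m-1)$, so they have degree zero. Conversely, suppose that $\mathcal F\in\mathrm{Fol}(X,m-1,0)$ is not a linear projection. If $X=Q^m$, then $T_{\mathcal F}=\mathcal O$ and we are done. Assume $\dim X>m$.

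By Proposition 3.1 and Lemma 6.2, for general $x$ the space $N_x^*$ lies in a quadratic subspace $M_x$. By Lemma 6.1 and (2), $M_x$ consists of all linear forms algebraic over $\mathbb C[N_x^*]$. It is thus the kernel of $\lambda\mapsto d\lambda\wedge d\lambda_1\wedge\dots\wedge d\lambda_{m-1}$, and it varies algebraically with $x$. On a big open set we obtain subbundles $N^*\subset M\subset\Omega^1_X$, and all fibres of $M$ are quadratic.

The quadratic relations form a line subbundle $\mathcal O(-c)\subset S^2M$. They are nondegenerate, so $M^*\cong M(c)$ and $c_1(M^*)=mc/2$. The kernel of $M^*\to N$ is a line bundle of degree $mc/2-m$, and it embeds in $M(c)\subset\Omega_X^1(c)$. Since $l(1)=2$, we get
$$c-\tfrac{mc}{2}+m\ge2,\qquad\text{that is,}\qquad(m-2)(2-c)\ge0 .$$
On the other hand, $c_1(M^*)\ge l(m)=m$. Hence $c_1(M^*)=m$.

Let $K\subset T_{\mathcal F}$ be the saturated subsheaf annihilated by $M$. The quotient $T_{\mathcal F}/K$ has rank one and degree zero. If $K'\subsetneq K$ is saturated, then $TX/K'$ has rank greater than $m$, and hence degree greater than $m$ by (2). So $K$ is positive. It is therefore the largest positive subsheaf of $T_{\mathcal F}$, and it is a foliation.

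By Theorem 3(c), $K$ is given by a standard projection $\varphi:X\dashrightarrow Q^m$. Since $\varphi$ has connected fibres, $\mathcal F=\varphi^*\mathcal G$ for a foliation by curves $\mathcal G$. Since $\varphi$ is smooth on a big open set, the normal sheaf of $\mathcal G$ has degree $m$. Thus $T_{\mathcal G}=\mathcal O$. ∎

## 7. Proof of Theorem 4

We use three published results.

- $\mathrm{Fol}(Q^3,1,1)$ has exactly three irreducible components. They are $\mathcal R$, $\mathcal L$, and a third one whose general member is generated by a non-abelian two-dimensional Lie algebra [LPT1, §5].
- On a simply connected projective manifold, a rational map to $\mathbb P^1$ with irreducible general fibre has at most two multiple fibres [LPT1, Theorem 3.3].
- A foliation with positive tangent sheaf has algebraic leaves [CaP, Theorem 1.1].

By the first result we may assume $X\ne Q^3$, so $X$ has index at least four. Let $\mathcal F\in\mathrm{Fol}(X,1,1)$ be defined by $\omega$. Then $c_1(T_{\mathcal F})>0$. The largest positive subsheaf $K\subset T_{\mathcal F}$ is therefore a nonzero foliation, with $c_1(TX/K)\le3$.

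**Case 1: $K=T_{\mathcal F}$.** We follow the argument of [LPT1, §3]. The leaves are algebraic, so there is a first integral $\rho:X\dashrightarrow\mathbb P^1$ with irreducible general fibre. Let $\{g_1=0\}$ and $\{g_2=0\}$ be irreducible components of two different fibres, of degrees $d_1$ and $d_2$. They are invariant, so the form
$$\eta=d_2\frac{dg_1}{g_1}-d_1\frac{dg_2}{g_2}$$
restricts to a regular homomorphism $T_{\mathcal F}\to\mathcal O$. This homomorphism vanishes by positivity. So $g_1^{d_2}/g_2^{d_1}$ is a function of $\rho$, and every fibre has irreducible support.

Choose the two fibres so that all the others are reduced. Then $\eta$ has no divisorial zeros, so $d_1+d_2=3$. Hence $\mathcal F\in\mathcal R$.

**Case 2: $K\ne T_{\mathcal F}$.** By (2), $c_1(TX/K)=3$, and either $K$ has codimension two, or it has codimension three and $m=3$. By Theorems 2 and 3(c), one of the following holds:

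1. $K$ is given by a linear projection $(y_0:y_1:y_2)$.
2. $X$ is Lagrangian and $K$ contains the foliation of a standard projection $\varphi:X\dashrightarrow Q^3$.

In the first situation, $\omega=\sum a_i\,dy_i$, where $a_i\in H^0(\mathcal O(2))$ by Hartogs' theorem. Over a big open set, each local section $v$ of $K$ lifts uniquely to a vector field $\hat v$ on $\hat X$ that kills the $y_i$. Integrability gives $\iota_{\hat v}d\omega=h(v)\,\omega$ for a homomorphism $h:K\to\mathcal O$, and $h=0$ by positivity. Thus $\hat v(a_i)=0$. By Lemma 2.1 the $a_i$ are quadratic forms in $y_0,y_1,y_2$, so $\mathcal F\in\mathcal L$.

In the second situation, $\mathcal F=\varphi^*\mathcal G$ with $\mathcal G\in\mathrm{Fol}(Q^3,1,1)$, because $\varphi$ is smooth with connected fibres on a big open set. Since $\varphi$ is given by linear forms, $\mathcal F$ lies in $\mathcal R$, $\mathcal L$ or $\mathcal E$ according to the component containing $\mathcal G$.

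**The families are the components.** Each family is the intersection of $\mathrm{Fol}(X,1,1)$ with the image of an irreducible projective variety:

- for $\mathcal R$, the projective bundle over $\mathbb P(V)$ of pairs $(f,\ g\bmod f^2)$, mapped to $[2g\,df-f\,dg]$;
- for $\mathcal L$, a $\mathbb PH^0(\Omega^1_{\mathbb P^2}(3))$-bundle over $G(3,V)$;
- for $\mathcal E$, the homogeneous bundle over $G/P_\Delta$ whose fibre is the projective closure of the third component for $Q^3$.

So the families are closed and irreducible. It remains to see that none contains another.

The variety $X$ contains a linearly embedded $Q^3\subset Q^m$. Take a foliation on $Q^3$ that lies in exactly one of $\mathcal R$ and $\mathcal L$, and extend its linear and quadratic forms to $X$. The resulting form has no divisorial zeros, because its restriction has none. It lies in the same family on $X$, and restriction shows that it does not lie in the other.

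Now let $X$ be Lagrangian, and let $\varphi:X\dashrightarrow Y=Q^3$ be the standard retraction. If $\varphi^*\mathcal G$ lies in $\mathcal R$ or $\mathcal L$, then so does its restriction $\mathcal G$ to $Y$. Suppose that $\varphi^*\mathcal G=\varphi'^*\mathcal G'$, with $\varphi'$ standard and $\mathcal G'$ in the third component. Both projections restrict to isomorphisms on a general translate $gY$, because bijectivity of $V_Y\to H^0(\mathcal O_{gY}(1))$ is a nonempty open condition on $g$. So $\mathcal G\cong\mathcal G'$, and $\mathcal G$ lies in the third component. Pulling back general members of the three components for $Q^3$ therefore gives foliations that lie in exactly one of $\mathcal R$, $\mathcal L$, $\mathcal E$. ∎

## References

[ACM] C. Araujo, M. Corrêa, A. Massarenti, *Codimension one Fano distributions on Fano manifolds*, Commun. Contemp. Math. 20 (2018).

[AD1] C. Araujo, S. Druel, *On Fano foliations*, Adv. Math. 238 (2013).

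[AD2] C. Araujo, S. Druel, *On Fano foliations 2*, arXiv:1404.4628.

[BFM] V. Benedetti, D. Faenzi, A. Muniz, *Codimension one foliations on homogeneous varieties*, arXiv:2209.06487.

[BKM] V. Benedetti, C. Kuster, A. Muniz, *Minimal-degree foliations on cominuscule Grassmannians*, arXiv:2604.05553.

[CaP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

[CuP] F. Cukierman, J. V. Pereira, *Stability of holomorphic foliations with split tangent sheaf*, arXiv:math/0511060.

[FKLM] M. Figueira, C. Kuster, R. Lizarbe, A. Muniz, *Degree-one foliations on complete intersections*, arXiv:2507.08090.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Kos] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[Ku] C. Kuster, *Codimension-one foliations on adjoint varieties*, arXiv:2503.14446.

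[LM] J. M. Landsberg, L. Manivel, *On the projective geometry of rational homogeneous varieties*, Comment. Math. Helv. 78 (2003).

[LPT1] F. Loray, J. V. Pereira, F. Touzet, *Foliations with trivial canonical bundle on Fano 3-folds*, Math. Nachr. 286 (2013).

[LPT2] F. Loray, J. V. Pereira, F. Touzet, *Deformation of rational curves along foliations*, arXiv:1712.08330.

[Ve] S. L. Velazquez, *Moduli spaces of Lie algebras and foliations*, arXiv:2209.01752.
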